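\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Hgr}{\mathrm{H}}
\newcommand{\dowker}{\mathcal{D}}
\newcommand{\flats}{\mathcal{F}}
\newcommand{\frames}{\mathcal{S}}
\newcommand{\Flat}{\mathrm{Flat}}
\newcommand{\Frame}{\mathrm{Frame}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Dowker Complexes and the Rank of a Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

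\begin{abstract}
Evaluating a multilinear form on finite samples of its arguments, and thresholding the values, gives a nested family of higher-order relations. Do their Dowker complexes determine the rank of the form? We show that they do, for general forms and dense samples, well beyond the point where the matrix flattenings of a trilinear form reach full rank. For a complex form of rank~$r$, the map from the relational product to the product of its Dowker complexes on the individual factors first has relative persistent homology in degree~$2r$. There is a real counterpart in degree~$r$. The range of both statements is sharp: it is the strict form of Kruskal's inequality. We then construct Dowker complexes on tuples that determine the rank of a general real $n\times n\times n$ form up to $3n-O(\sqrt n)$. For every nonzero complex form, the relational product itself determines the geometric rank. All the complexes depend only on the order of the sampled values.
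\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}\label{subsec:background}

De Silva, Giusti, Itskov, Robinson, Sazdanovic, Schonsheck, Vaupel and Yoon~\cite{multiway} extended Dowker's theorem~\cite{Dowker} to relations $R\subseteq I_1\times\dots\times I_m$. Their central object is the relational product $\dowker(R)$, which has one cell for each box contained in~$R$. For ternary relations they obtain a diagram of natural transformations, and they ask how the resulting persistence diagrams, absolute and relative, should be interpreted. In this paper we give an answer for multilinear data: these constructions measure tensor rank.

Let $\K$ be $\R$ or $\C$, let $\delta=\dim_\R\K$, and let $T$ be a multilinear form on $V_1\times\dots\times V_m$, where $V_k=\K^{n_k}$. The \emph{rank} of $T$ is the least $r$ for which
\begin{equation}\label{eq:cp}
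T(x_1,\dots,x_m)=\sum_{l=1}^r a_{l1}(x_1)\cdots a_{lm}(x_m),\qquad a_{lk}\in V_k^*.
\end{equation}
A statement holds for a \emph{general sum of $r$ terms} if it holds for all $(a_{lk})$ outside a proper algebraic subset. Write $f=\operatorname{Re}T$, choose a finite sample $I_k$ in the unit ball $B_k\subseteq V_k$, and set
\[
R^t=\{x\in I_1\times\dots\times I_m\mid f(x)\ge t\}.
\]
Suppose we observe only the array of values $\phi(f(x))$, where the strictly increasing function~$\phi$ and the positions of the sample points are unknown. We still know the family $(R^t)$, up to reparametrization.

We call the lowest degree in which homology persists, for small thresholds and dense samples, the \emph{onset} (Definition~\ref{def:onset}). Let $\flats(R)$ be the product of the $m$ classical Dowker complexes obtained by relating one factor $I_k$ to the product of the others. It contains $\dowker(R)$. Our results are as follows.

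\begin{itemize}
\item For every nonzero complex $T$, the onset of $\dowker(R^t)$ is $2\operatorname{GR}(T)-1$, where $\operatorname{GR}$ is the geometric rank (Theorem~\ref{thm:geometric}).

\item For a general complex sum of $r\ge\max n_k$ terms with $2r\le\sum(n_k-1)$, the onset of the pair $(\flats(R^t),\dowker(R^t))$ is~$2r$. A pair formed from the same complexes at several thresholds has onset $\delta r$ over either field. The range of $r$ is sharp (Theorem~\ref{thm:kruskal}).

\item For a general real $n\times n\times n$ sum of $r$ terms, put $s=\lceil\sqrt{24n}\,\rceil$. If $n\le r\le 3n-3s$, then a Dowker pair on $s$-tuples of sample points has onset~$sr$ (Theorem~\ref{thm:frames}).
\end{itemize}

These theorems concern the information carried by the complexes. They do not give efficient algorithms: the samples must be dense, and the admissible thresholds depend on~$T$. Nor do we reach the largest ranks of $n\times n\times n$ tensors, which have order~$n^2$.

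\subsubsection*{Outline of the paper.}
Section~\ref{sec:tools} collects three topological lemmas. In section~\ref{sec:sampling} we prove a sampling theorem for prod-complexes and apply it to geometric rank. Section~\ref{sec:kruskal} recovers the rank from the relational product. Section~\ref{sec:frames} nearly doubles the range for ternary relations.

\subsection{Brief history}

For matrices, homology has been used to infer hidden structure from the order of the entries by Giusti, Pastalkova, Curto and Itskov~\cite{GPCI}. The closest precedent for our work is due to Wu and Itskov~\cite{WI}, who use Dowker complexes to infer the dimension underlying convex sensing data. Lienkaemper~\cite{Lienkaemper} bounds monotone rank using oriented matroids, and Frick, Hosseini and Vasileuski~\cite{FHV} bound sign-rank by the index of a simplicial complex. All of this concerns binary relations.

For tensors, Kruskal's theorem~\cite{Kruskal,SB} shows that a general decomposition~\eqref{eq:cp} with $r\ge\max n_k$ is unique when $2r\le\sum(n_k-1)+1$. For $n\times n\times n$ tensors this means $r$ up to about $3n/2$. Given the exact entries, Kothari, Moitra and Wein~\cite{KMW} find the rank and the decomposition up to $(2-\epsilon)n$ in polynomial time. That is a different problem, with more informative input and a stronger conclusion. Geometric rank was introduced by Kopparty, Moshkovitz and Zuiddam~\cite{KMZ}.

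We borrow several ideas. The proof in section~\ref{sec:sampling} is an interleaving argument of the kind used in~\cite{CDO}. Section~\ref{sec:kruskal} follows the principle that the critical locus controls the connectivity of a Milnor fiber~\cite{KM}. Section~\ref{sec:frames} starts from the fact that a form of low rank vanishes on a product of large subspaces, which underlies the substitution method and the notion of compressibility~\cite{LM}.

\subsection{Motivating example}

For a real bilinear form of rank~$\rho$, the two Dowker complexes of $R^t$ approximate a sphere $S^{\rho-1}$. Here Dowker's theorem reflects the equality of row rank and column rank.

Now let $T=\sum_{l=1}^6a_l(x)b_l(y)c_l(z)$ be general on $\R^5\times\R^5\times\R^5$. Each of its three flattenings gives~$S^4$, and would do so for any larger number of terms. The number $6$ has to be found elsewhere.

Choose nonzero vectors $x,y,z$ with
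\[
a_1=a_2=a_3=a_4=0,\qquad b_3=b_4=b_5=b_6=0,\qquad c_5=c_6=c_1=c_2=0.
\]
Each term then has two vanishing factors, so in suitable local coordinates
\[
T=v_1w_1+\dots+v_6w_6.
\]
On the $6$-dimensional disk $v=w$, the form is positive except at the center. This disk represents a relative class in degree~$6$, which appears as the threshold crosses zero. We must show that the class survives globally, that nothing appears in lower degrees, and that a finite sample detects both facts.

\section{Convex fibers and semialgebraic sets}\label{sec:tools}

Homology and cohomology have coefficients in $\mathbb Z/2$ throughout.

\subsection{Convex fibers}

\begin{lemma}\label{lem:convex}
Let $Y$ be metrizable and let $X\subseteq Y\times\R^d$ have convex fibers over~$Y$. Suppose each point of $Y$ has a neighborhood $U$ such that $U\times\{v\}\subseteq X$ for some~$v$. Then the projection $X\to Y$ is a homotopy equivalence.
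\end{lemma}

\begin{proof}
A partition of unity combines the local constant sections into a global section. Straight lines in the fibers deform $X$ onto its image.
\end{proof}

\subsection{Semialgebraic sets}

The next two facts are standard.

\begin{lemma}\label{lem:small}
Let $g$ be a continuous semialgebraic function on a compact semialgebraic set. For all small $t>0$, the inclusions $\{g\ge t\}\subseteq\{g>0\}$ and $\{g\ge0\}\subseteq\{g>-t\}$ are homotopy equivalences.
\end{lemma}

\begin{proof}
There is a finite triangulation in which $g$ is affine on each simplex~\cite{Coste}. Take $t$ smaller than every nonzero value of $|g|$ at a vertex. The first two sets both deformation retract to the subcomplex spanned by the vertices with $g>0$. The other two deformation retract to the subcomplex spanned by the vertices with $g\ge0$.
\end{proof}

\begin{lemma}\label{lem:codim}
Let $M\subseteq\R^d$ be Zariski open, and let $Y\subseteq M$ be a nonempty subset of codimension~$c$ cut out by polynomial equations. Then $\Hgr_j(M,M\setminus Y)$ is zero for $j<c$ and nonzero for $j=c$.
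\end{lemma}

\begin{proof}
Alexander duality identifies $\Hgr^j(M,M\setminus Y)$ with the Borel--Moore homology of $Y$ in degree $d-j$. This vanishes above $\dim Y$. In degree $\dim Y$ it contains the nonzero mod~$2$ fundamental class of the real algebraic variety~$Y$~\cite{BH}.
\end{proof}

\section{Sampling}\label{sec:sampling}

\subsection{Prod-complexes and stable Betti numbers}

We use the terminology of~\cite{multiway}. Let $\Delta J$ be the poset of nonempty subsets of a finite set~$J$. A \emph{prod-complex} is a down-set $P$ in $\Delta J_1\times\dots\times\Delta J_m$. We identify it with its geometric realization, the union of the cells $|\sigma_1|\times\dots\times|\sigma_m|$ for $\sigma\in P$. The \emph{Dowkerian quotient} $P/J_k$ is obtained by forgetting the $k$-th coordinate. The \emph{relational product} of $R\subseteq I_1\times\dots\times I_m$ is
\[
\dowker(R)=\{\sigma\mid\sigma_1\times\dots\times\sigma_m\subseteq R\}.
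\]

Forgetting every coordinate except the $k$-th gives a simplicial complex $\Flat_k(R)$ on~$I_k$. This is the classical Dowker complex of $R$ viewed as a relation between $I_k$ and $\prod_{j\ne k}I_j$. The $m$ quotient maps together form the inclusion
\[
\dowker(R)\ \subseteq\ \flats(R):=\Flat_1(R)\times\dots\times\Flat_m(R).
\]

A sample has \emph{mesh at most $\eta$} if, in each factor, every point of the set being sampled lies within $\eta$ of a sample point.

\begin{definition}\label{def:onset}
Suppose a family $P^t$ of prod-complexes, or of pairs of prod-complexes, is constructed from each sample, and that $P^t$ grows as $t$ decreases. The construction has \emph{stable Betti numbers} $(b_j)$ if there is $t_0>0$ with the following property. Whenever $0<t'<t<t_0$ and the mesh is small enough, depending on $t,t'$, the map
\[
\Hgr_j(P^t)\longrightarrow\Hgr_j(P^{t'})
\]
has rank $b_j$ for every~$j$. We use reduced homology for a single complex. The \emph{onset} is the least $j$ with $b_j\ne0$, or $\infty$ if there is none.
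\end{definition}

\subsection{The sampling theorem}

Let $C_1,\dots,C_m$ be compact convex semialgebraic sets in finite-dimensional normed spaces. Give $C=\prod C_k$ the maximum metric, and let $J_k\subseteq C_k$ be finite samples of mesh at most~$\eta$.

Fix a constant $L$, independent of the samples. A \emph{test} is an $L$-Lipschitz function $C\to\R$ that is concave in each factor separately. A finite set $\Gamma$ of tests defines prod-complexes
\[
P^t(\Gamma)=\{\sigma\mid\text{some $\gamma\in\Gamma$ satisfies $\gamma\ge t$ on $\sigma_1\times\dots\times\sigma_m$}\}.
\]
We say that $\Gamma$ \emph{approximates} $g:C\to\R$ if $|\max_{\gamma\in\Gamma}\gamma-g|\le L\eta$.

These notions respect intersections. If $\Gamma,\Gamma'$ approximate $g,g'$, then the tests $\min(\gamma,\gamma')$ define $P^t(\Gamma)\cap P^t(\Gamma')$ and approximate $\min(g,g')$.

\begin{theorem}[sampling theorem]\label{thm:sampling}
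Let $g\ge h$ be $L$-Lipschitz semialgebraic functions on~$C$. Suppose that for each sample we have sets of tests $\Gamma,\Lambda$ approximating $g,h$, with $P^t(\Lambda)\subseteq P^t(\Gamma)$ for all~$t$. Then the stable Betti numbers of $(P^t(\Gamma),P^t(\Lambda))$ exist and equal the Betti numbers of
\[
(\{g>0\},\{h>0\}).
\]
Likewise, those of $P^t(\Gamma)$ are the reduced Betti numbers of $\{g>0\}$.
\end{theorem}

\begin{proof}
Let $\alpha:\prod|\Delta J_k|\to C$ send each vertex of each factor to the corresponding sample point and be affine on each factor. Let $\beta:C\to\prod|\Delta J_k|$ be given, in each factor, by a partition of unity subordinate to the open $2\eta$-balls about the sample points. We make four observations.

(1) If a test is at least $a$ on $\prod\sigma_k$, then by separate concavity it is at least $a$ on $\prod\conv\sigma_k$. Hence $\alpha$ maps $P^a(\Gamma)$ into $\{g\ge a-L\eta\}$.

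(2) If $g(x)\ge a$, then $\gamma(x)\ge a-L\eta$ for some $\gamma\in\Gamma$. Every vertex of the smallest cell containing $\beta(x)$ lies within $2\eta$ of~$x$. Hence $\beta$ maps $\{g\ge a\}$ into $P^{a-3L\eta}(\Gamma)$.

(3) The map $\alpha\beta$ moves points by at most $2\eta$. So the straight-line homotopy from the identity to $\alpha\beta$ keeps $\{g\ge a\}$ inside $\{g\ge a-2L\eta\}$.

(4) Let $y$ lie in a cell $\sigma$ on whose vertices $\gamma\ge a$, and let $\tau$ be the smallest cell containing $\beta\alpha(y)$. Every point of $\prod(\sigma_k\cup\tau_k)$ lies within $2\eta$ of $\prod\conv\sigma_k$. So the straight-line homotopy from the identity to $\beta\alpha$ keeps $P^a(\Gamma)$ inside $P^{a-2L\eta}(\Gamma)$.

The same maps and homotopies serve for $\Lambda$ and~$h$. Write $P^a$ for the pair of prod-complexes and $X^a=(\{g\ge a\},\{h\ge a\})$. By Lemma~\ref{lem:small} there is $t_0$ such that $X^a\to(\{g>0\},\{h>0\})$ is a homology isomorphism for $0<a<t_0$.

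Choose $t_0>a>t>b>t'>c>0$. When $3L\eta$ is smaller than all the gaps, we have maps of pairs
\[
X^a\xrightarrow{\ \beta\ }P^t\xrightarrow{\ \alpha\ }X^b\xrightarrow{\ \beta\ }P^{t'}\xrightarrow{\ \alpha\ }X^c
\]
in which each composite of two consecutive maps is homotopic to the inclusion. It follows that $\Hgr_j(P^t)\to\Hgr_j(X^b)$ is surjective and $\Hgr_j(X^b)\to\Hgr_j(P^{t'})$ is injective. Their composite therefore has rank $\dim\Hgr_j(X^b)$. The argument for a single complex is the same.
\end{proof}

\subsection{Geometric rank}

Return to the setting of section~\ref{subsec:background}, with $C_k=B_k$ and with $L$ a Lipschitz constant for~$f$. For $w\in\prod_{j\ne k}V_j$, write $T(x_k,w)$ for the value of $T$ with $x_k$ in the $k$-th position. Define
\[
Z_k=\Big\{w\in\prod_{j\ne k}V_j\ \Big|\ T(\,\cdot\,,w)=0\Big\},
\qquad
F=\Big\{x\in\prod_k V_k\ \Big|\ f(x)>0\Big\}.
\]
For $\K=\C$, the \emph{geometric rank} $\operatorname{GR}(T)$ is the complex codimension of $Z_m$~\cite{KMZ}.

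\begin{theorem}\label{thm:geometric}
Let $T\ne0$. For each $k$, the stable Betti numbers of $\dowker(R^t)$ are the reduced Betti numbers of the complement of~$Z_k$. The onset is one less than the real codimension of~$Z_k$. In particular, for $\K=\C$ it is $2\operatorname{GR}(T)-1$.
\end{theorem}

\begin{proof}
We have $\dowker(R^t)=P^t(\{f\})$, so Theorem~\ref{thm:sampling} gives the reduced Betti numbers of $F\cap C$. Rescaling the factors shows that $F\cap C\simeq F$. Forgetting $x_k$ maps $F$ onto the complement of $Z_k$, with open half-spaces as fibers. This map is a homotopy equivalence by Lemma~\ref{lem:convex}. Now apply Lemma~\ref{lem:codim}.
\end{proof}

The $m$ projections in this proof are continuous analogues of the $m$ homotopy equivalences in the multiway Dowker theorem. They give a topological proof of the following result of~\cite{KMZ}, which we need in section~\ref{sec:frames}.

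\begin{corollary}\label{cor:symmetry}
The codimension of $Z_k$ does not depend on~$k$.\qed
\end{corollary}

Geometric rank is at most $\min n_k$. To see larger ranks we turn to relative homology.

\section{The rank theorem for relational products}\label{sec:kruskal}

Throughout this section we assume
\[
m\ge3,\qquad 2\le n_k\le r,\qquad n_k\le\prod_{j\ne k}n_j,
\]
and we write $N=\sum_k(n_k-1)$. These inequalities ensure that a general sum of $r$ terms is \emph{concise}, meaning that $T(x_k,\cdot\,)\ne0$ whenever $x_k\ne0$.

\subsection{Two Dowker pairs}

\begin{definition}
The \emph{global pair} is $(\flats(R^t),\dowker(R^t))$. For fixed $u,\epsilon>0$, the \emph{local pair} is
\[
\big(\flats(R^{u+t})\cap\dowker(R^{t-\epsilon}),\ \ \flats(R^{u+t})\cap\dowker(R^t)\big).
\]
\end{definition}

The local pair records how the relational product changes as its threshold crosses zero. The intersection with $\flats$ keeps each factor away from the origin.

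Define $\Omega=\prod_k(V_k\setminus0)$ and $G=\{x\in\Omega\mid f(x)\ge0\}$, so that $F\subseteq G\subseteq\Omega$.

\begin{proposition}\label{prop:pairs}
Let $T$ be concise. The stable Betti numbers of the global pair are the Betti numbers of $(\Omega,F)$. If $u$ is small enough, and $\epsilon$ is small enough depending on~$u$, then those of the local pair are the Betti numbers of $(G,F)$.
\end{proposition}

\begin{proof}
Let $\nu_k(x_k)$ be the maximum of $f(x_k,w)$ over $w\in\prod_{j\ne k}B_j$. By conciseness this semialgebraic function is a norm. The tests $x\mapsto f(x_k,w)$ with $w\in\prod_{j\ne k}I_j$ approximate $\nu_k$, and they define the condition $\sigma_k\in\Flat_k(R^t)$. So Theorem~\ref{thm:sampling} applies to the global pair with $g=\min_k\nu_k$ and $h=f$. After rescaling the factors we obtain $(\Omega,F)$.

For the local pair it applies with
\[
g=\min(\nu_1-u,\dots,\nu_m-u,\,f+\epsilon),\qquad h=\min(\nu_1-u,\dots,\nu_m-u,\,f).
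\]
Take $u$ smaller than the minimum of each $\nu_k$ on the unit sphere. Write $x_k=e^{\lambda_k}\theta_k$ with $\theta\in M=\prod_k\{\nu_k=1\}$. The fiber of $\{g>0\}$ over $\theta$ is
\[
\big\{\lambda\ \big|\ \log u<\lambda_k\le-\log|\theta_k|\text{ for all $k$, and }e^{\sum\lambda_k}f(\theta)>-\epsilon\big\}.
\]
This set is convex, and it is nonempty exactly when $f(\theta)>-\epsilon/u^m$. Taking all $\lambda_k$ slightly above $\log u$ gives local constant sections. The same reasoning applies to $\{h>0\}$. By Lemma~\ref{lem:convex}, the pair $(\{g>0\},\{h>0\})$ has the homology of
\[
\big(M\cap\{f>-\epsilon/u^m\},\ M\cap F\big).
\]
For small $\epsilon$, Lemma~\ref{lem:small} lets us replace the first space by $M\cap G$. Finally $(M\cap G,M\cap F)\simeq(G,F)$ by rescaling.
\end{proof}

\begin{theorem}[rank theorem]\label{thm:kruskal}
Let $T$ be a general sum of $r$ terms, and let $u,\epsilon$ be as in Proposition~\ref{prop:pairs}.
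\begin{enumerate}
\item Suppose $2r\le N$. Then the local pair has onset $\delta r$. If $\K=\C$, the global pair has onset~$2r$.
\item Suppose $2r>N$. Then the local pair has onset $\infty$. If $\K=\C$, the stable Betti numbers of the global pair and of $\dowker(R^t)$ depend only on $n_1,\dots,n_m$.
\end{enumerate}
\end{theorem}

In case (1), the rank of $T$ is exactly $r$ by Kruskal's theorem. The theorem is of most interest when $m=3$, since for larger $m$ one can also flatten $T$ by splitting its arguments into two large groups. The proof occupies the rest of this section.

\subsection{Critical points}

\begin{lemma}\label{lem:general}
A general sum of $r$ terms has the following properties.
\begin{enumerate}
\item For each $k$, any $n_k$ of the forms $a_{1k},\dots,a_{rk}$ are linearly independent.
\item If $p\in\Omega$ and $dT(p)=0$, then every term of~\eqref{eq:cp} has at least two factors that vanish at~$p$.
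\end{enumerate}
\end{lemma}

\begin{proof}
The first property is clear. For the second it suffices to work over~$\C$, because the real points of a proper complex algebraic subset form a proper real algebraic subset.

Let $\mathcal A$ be the space of lists $a=(a_{lk})$. Let $O\subseteq\mathcal A\times\Omega$ be the Zariski open set on which some term has at most one vanishing factor. On $O$, the function $(a,x)\mapsto T_a(x)$ has nonzero derivative with respect to~$a$: in such a term, vary a form $a_{lk}$ whose companion factors are all nonzero, and use $x_k\ne0$.

The zero set $\Sigma\subseteq O$ of this function is therefore smooth. The critical points of the projection $\Sigma\to\mathcal A$ are exactly the points where $dT_a(x)=0$. By generic smoothness, its critical values lie in a proper algebraic subset. Since $dT_a(x)=0$ implies $T_a(x)=0$ by homogeneity, every $a$ outside that subset has property~(2).
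\end{proof}

For the rest of the section $T$ is concise and has these two properties. By (1), at most $n_k-1$ of the forms $a_{lk}$ vanish at any nonzero vector, and those that do are independent. In particular, at most $N$ factors vanish at any point of~$\Omega$. So by~(2),
\begin{equation}\label{eq:smooth}
2r>N\quad\Longrightarrow\quad dT\ne0\text{ everywhere on }\Omega.
\end{equation}

Now suppose $p\in\Omega$ is a point at which every set $K_l=\{k\mid a_{lk}(p_k)=0\}$ is nonempty. The functions $w_{lk}=a_{lk}(x_k)$, for $k\in K_l$, are part of a coordinate system centered at~$p$. The other factors of the $l$-th term have nonzero product at~$p$, and we may absorb that product into any one of the coordinates~$w_{lk}$. This gives $\K$-analytic local coordinates in which
\begin{equation}\label{eq:normal}
T=\sum_{l=1}^r\ \prod_{k\in K_l}w_{lk}.
\end{equation}

\subsection{Vanishing in low degrees}

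\begin{proposition}\label{prop:vanish}
We have $\Hgr_j(G,F)=0$ for $j<\delta r$. If $2r>N$, this holds for all~$j$.
\end{proposition}

\begin{proof}
Let $X=G\setminus F$, which is closed in~$G$. There is a local cohomology spectral sequence
\[
\Hgr^i(X,\mathcal H^q)\ \Longrightarrow\ \Hgr^{i+q}(G,F),
\]
where the stalk of the sheaf $\mathcal H^q$ at $p$ is the direct limit of $\Hgr^q(W\cap G,W\cap F)$ over neighborhoods $W$ of~$p$~\cite[\S1]{local}. Sheaf and singular cohomology agree here, since the spaces are locally contractible and metrizable. It is enough to show that the stalks vanish in the stated degrees.

If $dT(p)\ne0$, then $df(p)\ne0$. Locally the pair consists of a closed half-space and its interior, so all stalks at $p$ vanish. By~\eqref{eq:smooth}, this proves the second assertion.

If $dT(p)=0$, use the coordinates~\eqref{eq:normal}, in which now $|K_l|\ge2$ for all~$l$. Write the $l$-th term as $v_l\mu_l$, where $v_l$ is one coordinate and $\mu_l$ is the product of the others. Let $W$ be a product of small open disks in $\K$ centered at zero.

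The set $W\cap G$ is contractible. Indeed, scaling all the $v_l$ to zero by a common factor deforms it onto the convex set $W\cap\{v=0\}$.

By Lemma~\ref{lem:convex}, forgetting the $v_l$ is a homotopy equivalence from $W\cap F$ to the complement of $\{\mu_1=\dots=\mu_r=0\}$ in a product of disks. The monomials $\mu_l$ involve disjoint nonempty sets of coordinates. So the deleted set is a finite union of linear subspaces of real codimension $\delta r$, and by general position its complement is $(\delta r-2)$-connected. Hence $\Hgr^q(W\cap G,W\cap F)=0$ for $q<\delta r$.
\end{proof}

\begin{proposition}\label{prop:lefschetz}
If $\K=\C$, then $\Hgr_j(\Omega,G)=0$ for $j\le N$.
\end{proposition}

\begin{proof}
Let $S$ be the product of the unit spheres, a closed manifold of dimension $2N+m$. Rescaling and Poincar\'e--Lefschetz duality give
\[
\Hgr^j(\Omega,G)\cong\Hgr^j(S,S\cap G)\cong\Hgr_{2N+m-j}(S\setminus G).
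\]
Now $S\setminus G\simeq\{f<0\}$. Multiplying $x_1$ by a scalar identifies $\{f<0\}$ with the product of $\{T=-1\}$ and an open half-plane. The set $\{T=-1\}$ is a closed complex submanifold of $\C^{N+m}$ of complex dimension $N+m-1$. By the Andreotti--Frankel theorem~\cite[\S7]{Milnor}, it has no homology above degree $N+m-1$. For $j\le N$ we have $2N+m-j\ge N+m$.
\end{proof}

\subsection{The first class}

\begin{proposition}\label{prop:class}
If $2r\le N$, there is a class in $\Hgr_{\delta r}(G,F)$ whose image in $\Hgr_{\delta r}(\Omega,F)$ is nonzero.
\end{proposition}

\begin{proof}
List the indices $1,\dots,m$ in increasing order, writing each $k$ exactly $n_k-1$ times. The list has length $N\ge2r$. For $l\le r$, let $k(l)$ and $k'(l)$ be the entries in positions $l$ and $r+l$. They are distinct because $n_k-1<r$.

Each index $k$ belongs to at most $n_k-1$ of the pairs $\{k(l),k'(l)\}$. By Lemma~\ref{lem:general}(1), we can therefore choose $p\in\Omega$ with $K_l=\{k(l),k'(l)\}$ for all~$l$. In~\eqref{eq:normal}, absorb the nonvanishing factors into the coordinates indexed by $k'(l)$. Then near $p$ we have
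\[
T=\sum_lv_lw_l,\qquad v_l=a_{l,k(l)}(x_{k(l)}).
\]

Let $D$ be a small closed ball about the origin of $\K^r$. Map $\zeta\in D$ to the point with $v=\zeta$, $w=\bar\zeta$, and all other coordinates zero. At this point $f=|\zeta|^2$, so we have a map of pairs $(D,\partial D)\to(G,F)$.

The function $v=(v_1,\dots,v_r)$ is defined on all of~$\Omega$. It contains one factor from each term, so $T$ vanishes wherever $v$ does. Thus $v$ maps $F$ into $\K^r\setminus0$. The composite
\[
(D,\partial D)\longrightarrow(G,F)\longrightarrow(\Omega,F)\xrightarrow{\ v\ }(\K^r,\K^r\setminus0)
\]
is the inclusion, which is nonzero on $\Hgr_{\delta r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kruskal}]
By Proposition~\ref{prop:pairs}, we may work with $(G,F)$ and $(\Omega,F)$. The assertions about the local pair follow from Propositions~\ref{prop:vanish} and~\ref{prop:class}.

Let $\K=\C$ and $2r\le N$. In the exact sequence
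\[
\Hgr_j(G,F)\longrightarrow\Hgr_j(\Omega,F)\longrightarrow\Hgr_j(\Omega,G),
\]
both outer groups vanish for $j<2r$, by Propositions~\ref{prop:vanish} and~\ref{prop:lefschetz}. The middle group is nonzero for $j=2r$ by Proposition~\ref{prop:class}.

Finally, let $\K=\C$ and $2r>N$. By~\eqref{eq:smooth}, $T$ belongs to the set $\mathcal U$ of forms with no critical point in~$\Omega$. This set is Zariski open, since the product of the projective spaces of the $V_k$ is complete. It is therefore path connected. For every form in $\mathcal U$, zero is a regular value of $f$ on the product of spheres~$S$, because the radial derivatives of $f$ vanish where $f$ does. By Ehresmann's theorem and isotopy extension, the diffeomorphism type of $(S,S\cap F)$ is constant on~$\mathcal U$.
\end{proof}

\section{Ternary relations beyond Kruskal's range}\label{sec:frames}

The two pairs of section~\ref{sec:kruskal} stop detecting the rank when the critical points disappear. In this section we go further by taking tuples of sample points as vertices.

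Let $T$ be a real trilinear form on $\R^n\times\R^n\times\R^n$. Call $T$ \emph{regular} if $T(x,\cdot,\cdot)$ is a nonsingular bilinear form for some~$x$, and $T(\cdot,\cdot,z)$ is nonsingular for some~$z$. In that case every linear form on each $V_k$ can be written as $T(\,\cdot\,,w)$. A general sum of $r\ge n$ terms is regular, since this Zariski open condition holds for $\sum_{l\le n}x_ly_lz_l$.

\subsection{Frame complexes}

Fix $1\le s\le n$.

\begin{definition}
The \emph{frame complex} $\Frame_k^t$ consists of the nonempty sets $\sigma\subseteq I_k^s$ with the following property. For each $e\in\{\pm1\}^s$ there is a witness $w\in\prod_{j\ne k}I_j$ such that
\[
e_i\,T(x_i,w)\ge t\qquad\text{for all $(x_1,\dots,x_s)\in\sigma$ and all $i$}.
\]
Put $\frames^t=\Frame_1^t\times\Frame_2^t\times\Frame_3^t$. With $E=\{1,\dots,s\}^3\times\{\pm1\}$, define the four-way relation
\[
Q^t=\big\{(x,y,z,(i,j,k,e))\ \big|\ e\,T(x_i,y_j,z_k)\ge t\big\}\subseteq I_1^s\times I_2^s\times I_3^s\times E.
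\]
The \emph{frame pair} is $\big(\frames^t,\ \frames^t\cap(\dowker(Q^t)/E)\big)$.
\end{definition}

To construct this pair we need only know which entries of the sampled array are at least $t$ and which are at most~$-t$.

\begin{theorem}[rank theorem for frames]\label{thm:frames}
Let $n\le r\le3(n-s)$.
\begin{enumerate}
\item For every regular $T$ of rank at most $r$, the frame pair has onset at most~$sr$.
\item Suppose also that $s\ge8$ and $8r\le s^2$. For a general sum of $r$ terms, the onset is exactly~$sr$.
\end{enumerate}
In particular, with $s=\lceil\sqrt{24n}\,\rceil$, the onset divided by $s$ equals the rank of a general sum of $r$ terms for every $r$ with $n\le r\le3n-3s$.
\end{theorem}

Let $\St$ be the space of triples $(x,y,z)$, where each of $x,y,z$ is a linearly independent $s$-tuple in~$\R^n$. Define
\[
Y=\{(x,y,z)\in\St\mid T(x_i,y_j,z_k)=0\text{ for all }i,j,k\}.
\]

\begin{proposition}\label{prop:frames}
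If $T$ is regular and $Y$ is nonempty, the onset of the frame pair is the codimension of $Y$ in~$\St$.
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:sampling} with $C_k=B_k^s$, in the maximum norm, and $J_k=I_k^s$. Each choice of sampled witnesses $(w_e)$ gives a test $\min_{e,i}e_iT(x_i,w_e)$. These tests define $\Frame_k^t$ and approximate
\[
g_k(x)=\min_e\ \max_{w\in\prod_{j\ne k}B_j}\ \min_i\ e_iT(x_i,w).
\]
If the $x_i$ are independent, each sign pattern is realized by a linear form. By regularity and rescaling, $g_k(x)>0$. If there is a dependence $\sum c_ix_i=0$, then no linear form realizes a pattern that agrees with the signs of the nonzero~$c_i$, so $g_k(x)\le0$.

The complex $\dowker(Q^t)/E$ is defined by the tests $\pm T(x_i,y_j,z_k)$. Thus the frame pair corresponds to
\[
g=\min(g_1,g_2,g_3),\qquad h=\min\Big(g,\ \max_{i,j,k}|T(x_i,y_j,z_k)|\Big).
\]
Rescaling each vector shows that $(\{g>0\},\{h>0\})\simeq(\St,\St\setminus Y)$. Now apply Lemma~\ref{lem:codim}.
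\end{proof}

\subsection{Vanishing sums of rank-one tensors}

One term of $T$ can be made to vanish on a triple of frames by imposing $s$ linear conditions, so all $r$ terms can be removed at a cost of~$sr$. The next lemma shows that cancellation between terms is never cheaper. Dimensions in this subsection are complex.

\begin{lemma}\label{lem:sums}
Let $s\ge8$ and $8r\le s^2$. Then
\[
Z=\Big\{(\alpha_l,\beta_l,\gamma_l)_{l\le r}\in(\C^s)^{3r}\ \Big|\ \sum_l\alpha_l\otimes\beta_l\otimes\gamma_l=0\Big\}
\]
has codimension at least~$sr$.
\end{lemma}

For a trilinear form $\omega$ on $(\C^s)^3$, write
\[
X_\omega=\{(\alpha,\beta)\in\C^s\times\C^s\mid\omega(\alpha,\beta,\cdot)=0\}.
\]
This variety contains $\{\alpha=0\}$, so its dimension is at least~$s$. We first describe how it can be larger.

\begin{lemma}\label{lem:dichotomy}
Let $8r\le s^2$, and let $X\subseteq X_\omega$ be an irreducible subvariety of dimension $s+q$ with $q\ge1$. Then at least one of the following holds.
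\begin{enumerate}
\item[(A)] The products $\alpha\otimes\beta$, for $(\alpha,\beta)\in X$, span a space of dimension at least~$r$.
\item[(B)] Possibly after exchanging the first two arguments of $\omega$, there are $q$ linearly independent vectors $\alpha$ for which $\omega(\alpha,\cdot,\cdot)$ has rank less than $s/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose (A) fails. Then the restrictions to $X$ of the bilinear forms in $(\alpha,\beta)$ form a space of dimension less than~$r$. Let $d$ be the smaller of the dimensions of the two projections of $X$ to~$\C^s$; we may assume it belongs to the first. Since fibers have dimension at most~$s$, we have $d\ge q$.

Choose a smooth point $p\in X$ at which both projections have differentials of rank at least~$d$. The linear forms in $\alpha$ that vanish at $p$ have differentials spanning a subspace $A$ of the cotangent space of $X$ at~$p$, with $\dim A\ge d-1$. The linear forms in $\beta$ similarly give a subspace~$A'$.

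The product of one form of each kind is a bilinear form vanishing to second order at~$p$. The quadratic parts of these products span $A\cdot A'$ in the symmetric square of the cotangent space. A general linear map from the cotangent space to $\C^{d-1}$ is surjective on both $A$ and $A'$, so it maps $A\cdot A'$ onto $\operatorname{Sym}^2\C^{d-1}$. Therefore $\binom d2<r$, and
\[
(d-1)^2<2r\le s^2/4.
\]

Each nonempty fiber of the first projection has dimension at least $s+q-d$. The fiber over $\alpha$ lies in the kernel of $\beta\mapsto\omega(\alpha,\beta,\cdot)$. So for every $\alpha$ in the image, the rank of $\omega(\alpha,\cdot,\cdot)$ is at most $d-q\le d-1<s/2$. The image has dimension $d\ge q$, so it contains $q$ independent vectors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
The expression $\sum_l\omega(\alpha_l,\beta_l,\gamma_l)$ is a four-linear form in the arguments $\omega$, $(\alpha_l)$, $(\beta_l)$, $(\gamma_l)$. The set $Z$ is where it vanishes identically in~$\omega$. By Corollary~\ref{cor:symmetry}, $Z$ has the same codimension as the set where it vanishes identically in $(\gamma_l)$, namely
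\[
Z'=\{(\omega,(\alpha_l,\beta_l)_l)\mid(\alpha_l,\beta_l)\in X_\omega\text{ for all }l\}\subseteq\C^{s^3+2sr}.
\]
We must show that $\dim Z'\le s^3+sr$.

Let $\mathcal W_q$ be the constructible set of forms $\omega$ with $\dim X_\omega=s+q$. The fibers of $Z'$ over $\mathcal W_q$ have dimension $r(s+q)$. It therefore suffices to prove
\[
\dim\mathcal W_q\le s^3-qr.
\]
This is trivial for $q=0$. For $q\ge1$, apply Lemma~\ref{lem:dichotomy} to a component $X$ of $X_\omega$ of largest dimension, and count the forms of each type.

For type (A), consider the open subset of $Z'$ on which the $r$ products $\alpha_l\otimes\beta_l$ are independent. Given the pairs $(\alpha_l,\beta_l)$, the form $\omega$ is subject to $sr$ independent linear conditions. So this subset has dimension $2sr+s^3-sr=s^3+sr$. Its fiber over a form of type (A) contains a nonempty open subset of $X^r$, of dimension $r(s+q)$. Hence the forms of type (A) lie in a set of dimension at most $s^3-qr$.

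For type (B), recall that the $s\times s$ matrices of rank at most $\rho$ have codimension $(s-\rho)^2$. When $\rho<s/2$ this exceeds $s^2/4$. For fixed independent vectors $\alpha_1,\dots,\alpha_q$, the linear map sending $\omega$ to the $q$ matrices $\omega(\alpha_i,\cdot,\cdot)$ is surjective. Allowing the vectors to vary, we find that the forms of type (B) lie in a set of dimension at most
\[
qs+s^3-qs^2/4\ \le\ s^3-qs^2/8\ \le\ s^3-qr.\qedhere
\]
\end{proof}

\subsection{Recovering the rank}

\begin{proof}[Proof of Theorem~\ref{thm:frames}]
For (1), write $T=\sum_{l\le r}a_l(x)b_l(y)c_l(z)$ and divide the terms into three groups, each of size at most $n-s$. Require all $x_i$ to be annihilated by the $a_l$ of the first group, all $y_j$ by the $b_l$ of the second, and all $z_k$ by the $c_l$ of the third. These are $sr$ linear conditions. Each of the three common kernels has dimension at least~$s$, so the conditions have solutions in~$\St$, and all such solutions lie in~$Y$. Thus $Y$ is nonempty and $\codim Y\le sr$. Apply Proposition~\ref{prop:frames}.

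For (2), we first allow complex coefficients and complex frames. Fix a triple of frames $(x,y,z)$. Since each frame is independent, the linear map
\[
(a_l,b_l,c_l)_l\ \longmapsto\ \big((a_l(x_i))_i,\ (b_l(y_j))_j,\ (c_l(z_k))_k\big)_l\in(\C^s)^{3r}
\]
is surjective. The form $T$ vanishes on the frames exactly when the image lies in~$Z$. By Lemma~\ref{lem:sums}, this condition has codimension at least~$sr$.

It follows that the set of pairs (coefficients, frames) on which $T$ vanishes has codimension at least~$sr$. Its fiber over a general list of coefficients therefore has complex dimension at most $3sn-sr$. This applies to general real coefficients too. For such coefficients $Y$ is the set of real points of the fiber, so its real dimension is at most $3sn-sr$. Together with (1), this gives onset exactly~$sr$.

A regular form has rank at least~$n$, so (1) also shows that the rank of this $T$ cannot be less than~$r$. Finally, let $s=\lceil\sqrt{24n}\,\rceil$ and $n\le r\le 3(n-s)$. Then $8r\le24n\le s^2$. Also $s\le n$ gives $s^2\ge24s$, so $s\ge8$ and (2) applies.
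\end{proof}

\begin{remark}
Ranks $r\le n$ need only the flattenings. By Theorem~\ref{thm:sampling} applied to the seminorm $\nu_k$, the complex $\Flat_k(R^t)$ has the stable Betti numbers of $S^{\rho-1}$, where $\rho$ is the rank of the $k$-th flattening. For a general sum of $r$ terms, $\rho=\min(r,n)$. Dowker homology therefore determines the rank of a general real $n\times n\times n$ sum throughout the range $1\le r\le3n-3\lceil\sqrt{24n}\,\rceil$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH}
A.~Borel and A.~Haefliger.
La classe d'homologie fondamentale d'un espace analytique.
\emph{Bull. Soc. Math. France}, 89:461--513, 1961.

\bibitem{CDO}
F.~Chazal, V.~de Silva, and S.~Oudot.
Persistence stability for geometric complexes.
\emph{Geom. Dedicata}, 173:193--214, 2014.

\bibitem{Coste}
M.~Coste.
\emph{An Introduction to O-minimal Geometry}.
Istituti Editoriali e Poligrafici Internazionali, Pisa, 2000.

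\bibitem{multiway}
V.~de Silva, C.~Giusti, V.~Itskov, M.~Robinson, R.~Sazdanovic, N.~Schonsheck, M.~Vaupel, and I.~Yoon.
Dowker's theorem for higher-order relations, 2025. arXiv:2506.10909.

\bibitem{Dowker}
C.~H. Dowker.
Homology groups of relations.
\emph{Ann. of Math.}, 56(1):84--95, 1952.

\bibitem{FHV}
F.~Frick, K.~Hosseini, and A.~Vasileuski.
A $\mathbb Z_2$-topological framework for sign-rank lower bounds, 2026. arXiv:2604.01510.

\bibitem{GPCI}
C.~Giusti, E.~Pastalkova, C.~Curto, and V.~Itskov.
Clique topology reveals intrinsic geometric structure in neural correlations.
\emph{Proc. Natl. Acad. Sci. USA}, 112(44):13455--13460, 2015.

\bibitem{local}
R.~Hartshorne.
\emph{Local Cohomology} (a seminar given by A.~Grothendieck).
Lecture Notes in Mathematics 41. Springer, 1967.

\bibitem{KM}
M.~Kato and Y.~Matsumoto.
On the connectivity of the Milnor fiber of a holomorphic function at a critical point.
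In \emph{Manifolds, Tokyo 1973}, pages 131--136. Univ. Tokyo Press, 1975.

\bibitem{KMZ}
S.~Kopparty, G.~Moshkovitz, and J.~Zuiddam.
Geometric rank of tensors and subrank of matrix multiplication.
\emph{Discrete Analysis}, 2023:1. arXiv:2002.09472.

\bibitem{KMW}
P.~K. Kothari, A.~Moitra, and A.~S. Wein.
Overcomplete tensor decomposition via Koszul--Young flattenings, 2024. arXiv:2411.14344.

\bibitem{Kruskal}
J.~B. Kruskal.
Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics.
\emph{Linear Algebra Appl.}, 18(2):95--138, 1977.

\bibitem{LM}
J.~M. Landsberg and M.~Micha{\l}ek.
A $2n^2-\log_2(n)-1$ lower bound for the border rank of matrix multiplication.
\emph{Int. Math. Res. Not.}, 2018(15):4722--4733, 2018.

\bibitem{Lienkaemper}
C.~Lienkaemper.
Using oriented matroids to find low rank structure in presence of nonlinearity. arXiv:2312.17365.

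\bibitem{Milnor}
J.~Milnor.
\emph{Morse Theory}.
Princeton University Press, 1963.

\bibitem{SB}
N.~D. Sidiropoulos and R.~Bro.
On the uniqueness of multilinear decomposition of $N$-way arrays.
\emph{J. Chemometrics}, 14(3):229--239, 2000.

\bibitem{WI}
M.-C. Wu and V.~Itskov.
A topological approach to inferring the intrinsic dimension of convex sensing data, 2020. arXiv:2007.03208.

\end{thebibliography}

\end{document}
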